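\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\def\cA{{\mathcal A}}\def\cB{{\mathcal B}}\def\cC{{\mathcal C}}\def\cE{{\mathcal E}}
\def\cF{{\mathcal F}}\def\cI{{\mathcal I}}\def\cK{{\mathcal K}}\def\cL{{\mathcal L}}
\def\cM{{\mathcal M}}\def\cR{{\mathcal R}}\def\cS{{\mathcal S}}\def\cU{{\mathcal U}}
\def\cV{{\mathcal V}}\def\cW{{\mathcal W}}
\def\fa{{\mathfrak a}}\def\fc{{\mathfrak c}}\def\fg{{\mathfrak g}}\def\fm{{\mathfrak m}}
\def\fn{{\mathfrak n}}\def\fu{{\mathfrak u}}\def\fv{{\mathfrak v}}
\def\fgl{{\mathfrak{gl}}}\def\fsl{{\mathfrak{sl}}}
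\def\CC{{\mathbb C}}\def\Ttot{T^{\mathrm{tot}}}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\str}{str}\DeclareMathOperator{\col}{col}

\begin{document}
\pagestyle{plain}

\title{Superconformal symmetry of $\cW$-strings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the noncritical $\cW_n$-string has twisted $N=2$ super $\cW_n$-symmetry, as proposed by Bershadsky, Lerche, Nemeschansky and Warner in 1992. For every $n\geq 2$ and every noncritical level, we embed the principal $\cW$-superalgebra of $\fsl_{n|n-1}$ in the vertex algebra generated by the matter and Liouville $\cW_n$-currents, the ghosts, and one Liouville boson. The two supercurrents become an improved BRST current and the antighost of spin two, and the twisted Virasoro field becomes the total stress tensor. At the quantum level this was known for $n=2,3$ by direct computation. We also embed the principal $\cW$-superalgebra of $\fgl_{n|m}$, for $n>m$ and at every level, in the tensor product of the $\cW$-algebra of its even part with $m$ copies of the $bc$-system.
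\end{abstract}

\maketitle

\section{Introduction}

The noncritical $\cW_n$-string is built from two copies of the principal $\cW$-algebra of $\fsl_n$, called matter and Liouville, and from ghost systems of spins $2,\dots,n$. For $n=2$ this is the bosonic string. Its BRST current can be improved by a total derivative so that, together with the antighost, it generates a twisted $N=2$ superconformal algebra \cite{GS}. Bershadsky, Lerche, Nemeschansky and Warner proposed that for every $n$ the string carries the whole $N=2$ super $\cW_n$-algebra, that is, the principal $\cW$-superalgebra of $\fsl_{n|n-1}$ \cite[Section 2.4]{BLNW2}. This symmetry is the basis of their identification of $\cW$-gravity with topological Kazama--Suzuki models. We prove their proposal for all $n$.

\subsection{Main Theorem}
Superscripts always denote shifted levels. Thus $\cW^\kappa(\fsl_{n|m})$ is the universal principal $\cW$-superalgebra at level $\kappa-n+m$. Fix $n\geq 2$ and $\kappa\in\CC\setminus\{0\}$, and set
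\[
\cM=\cW^{\kappa}(\fsl_n),\qquad \cL=\cW^{-\kappa}(\fsl_n),\qquad \cB=\cM\otimes\cL\otimes\cE .
\]
Here $\cE$ is the $bc$-system with antighosts $b^{[s]}$ of weight $s$ and ghosts $c^{[s]}$ of weight $1-s$, for $s=2,\dots,n$. Ghost number is the eigenvalue of the zero mode of $N=\sum_s c^{[s]}b^{[s]}$. The central charges of the Virasoro fields $T^M\in\cM$ and $T^L\in\cL$ satisfy
\begin{equation}\label{eq:csum}
c^M+c^L=2(n-1)(2n^2+2n+1),
\end{equation}
so the total stress tensor
\[
\Ttot=T^M+T^L+T^{\rm gh},\qquad T^{\rm gh}=\sum_s\big((\partial c^{[s]})b^{[s]}+(s-1)\partial(c^{[s]}b^{[s]})\big),
\]
has central charge zero.

The Miura map embeds $\cL$ in the Heisenberg algebra of the Liouville bosons $\eta_1,\dots,\eta_n$, where $\sum_i\eta_i=0$ and $[\eta_i{}_\lambda\eta_j]=-\kappa(\delta_{ij}-\frac1n)\lambda$. Let $\widetilde\cL$ be the subalgebra generated by $\cL$ and $\eta=\eta_n$, and let $\widetilde\cB=\cM\otimes\widetilde\cL\otimes\cE$.

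The constraints of a nonlinear algebra can be redefined, and the BRST current then changes by an automorphism of $\cB$. To make this precise, give $c^{[s]}$ \emph{height} $s$, give $b^{[s]}$ height $-s$, and give all other fields height zero. A \emph{canonical transformation} is an automorphism $\exp(A_{(0)})$, where $A\in\cB$ has weight one and ghost number zero and is a sum of terms of positive height. Weight spaces are finite-dimensional, so these automorphisms are well defined and form a group. They act on both $\cB$ and $\widetilde\cB$.

\begin{defn}\label{def:brst}
A \emph{BRST current} is an element $j\in\cB$ of weight one and ghost number one with the following properties.
\begin{enumerate}
\item The operator $Q=j_{(0)}$ satisfies $Q^2=0$ and $Qb^{[2]}=\Ttot$.
\item Up to a canonical transformation and a total derivative,
\[
j=\sum_{s=2}^n\big(W^M_s+W^L_s\big)c^{[s]}+(\text{terms containing an antighost}).
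\]
Here the $W^M_s$ and the $W^L_s$ have weight $s$ and freely generate $\cM$ and $\cL$, respectively, with $W_2^M=T^M$ and $W_2^L=T^L$.
\end{enumerate}
\end{defn}

The algebra $\cW^\kappa(\fsl_{n|n-1})$ extends the $N=2$ superconformal algebra of central charge $c=3(n-1)(1-n\kappa)$ by $n-2$ further multiplets; see \cite{I,CKLSS}. We use the twisted generators $J,G^+,G^-,T$, of weights $1,1,2,2$. The field $T$ is a Virasoro field of central charge zero for which $G^\pm$ are primary, and
\begin{equation}\label{eq:N2}
[G^+{}_\lambda G^-]=T+\lambda J+\frac c6\lambda^2,\qquad [G^\pm{}_\lambda G^\pm]=0,\qquad [J_\lambda G^\pm]=\pm G^\pm .
\end{equation}

\begin{thm}\label{thm:main}
For all $n\geq2$ and $\kappa\neq0$, there exist a BRST current $j\in\cB$ and an injective homomorphism of vertex superalgebras
\[
\Phi:\cW^\kappa(\fsl_{n|n-1})\hookrightarrow\widetilde\cB
\]
such that, for some $v,w\in\widetilde\cB$,
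\begin{align*}
\Phi(G^+)&=j+\partial v,&\Phi(G^-)&=b^{[2]},\\
\Phi(T)&=\Ttot,&\Phi(J)&=N-n\eta+\partial w.
\end{align*}
\end{thm}

The current $j$ is constructed in the proof, and no BRST operator is assumed to be given. The parameter $t$ of \cite{BLNW2} is $1/\kappa$. We mention some instances of the theorem.
\begin{enumerate}
\item For $n=2$ the construction gives exactly the formulas of \cite{GS} and \cite[(2.12)--(2.14)]{BLNW2}; see Example \ref{ex:n=2}.
\item Matter enters only through $\cM$. We may therefore compose $\Phi$ with any conformal homomorphism from $\cM$ to a matter theory, for instance a minimal model. For $\kappa=1/(n+k)$ we have $c=3(n-1)k/(n+k)$, the central charge of the Kazama--Suzuki model $SU(n)_k/U(n-1)$.
\item For $\kappa=(n+1)/n$ and $\kappa=n/(n+1)$, the simple quotient of $\cM$ is $\CC$. We obtain an action of $\cW^\kappa(\fsl_{n|n-1})$ on the critical $\cW_n$-string $\widetilde\cL\otimes\cE$.
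\end{enumerate}

Part of the argument applies in all ranks and also at the critical level.

\begin{thm}\label{thm:general}
For $n>m\geq1$ and all $\kappa\in\CC$, there is an embedding
\[
\cW^\kappa(\fgl_{n|m})\hookrightarrow\cW^\kappa(\fgl_n)\otimes\cW^{-\kappa}(\fgl_m)\otimes\cE(m),
\]
where $\cE(m)$ is the $bc$-system of rank $m$.
\end{thm}

\subsection{$\cW$-strings and Hamiltonian reduction}
The BRST operator of $\cW_3$ is due to Thierry-Mieg \cite{TM}, and its noncritical version to \cite{BLNW1,BSS}. Classical BRST charges in higher rank are studied in \cite{BBPR}. The $N=2$ super $\cW_3$-currents of the string were computed explicitly in \cite{BLNW2}. For general $n$, the authors of \cite{BLNW2} suggested reducing $\fsl_{n|n-1}$ with respect to a nonstandard nilpotent subalgebra, and presented the classical argument. This approach was developed further in \cite{BLLS,RSS}, and we follow it. We know of no earlier proof of the quantum statement for any $n\geq4$.

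The main obstacle is that the even part of $\fsl_{n|n-1}$ is $\fsl_n\oplus\fgl_{n-1}$. The reduction therefore exhibits only a $\cW_{n-1}$-algebra and a boson in the Liouville sector. One must show that $G^+$, up to a total derivative, lies in the smaller algebra built on the Liouville $\cW_n$-currents.

\subsection{Outline of proof}
There are four steps.
\begin{enumerate}
\item In Section \ref{sec:hook} we embed the hook-type $\cW$-superalgebra of $\fgl_{n|m}$ in $\cW^\kappa(\fgl_n)\otimes V^{-\kappa}(\fgl_m)\otimes\cE(m)$. Its generators of positive charge are the entries of $\sum_sW_sD^{n-s}c$, where $D$ is a covariant derivative. This is a matrix and fermionic analogue of a factorized formula of Feigin and Semikhatov \cite{FS}.
\item In Section \ref{sec:stages} we obtain the principal $\cW$-superalgebra from the hook-type one by a second reduction, with respect to $\fgl_m$.
\item In Section \ref{sec:F} we compare the reductions of $D^rc$ for consecutive values of $m$. The comparison of $m=n-1$ with $m=n$ produces the Liouville $\cW_n$-algebra. The ghosts are then decoupled by a variant of the translation theorem of Arakawa, Creutzig and Feigin \cite{ACF}.
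\item In Sections \ref{sec:canonical} and \ref{sec:proof} we normalize the BRST current and the stress tensor by canonical transformations.
\end{enumerate}

\subsection{Outlook}
We do not classify BRST currents or compute their cohomology. It would be interesting to use $\Phi$ to compare the ground ring of the string with the chiral ring of the Kazama--Suzuki model, as discussed in \cite{BLNW2}.

\section{Vertex algebras}

We write $ab=a_{(-1)}b$, nest iterated products from the right, and put $\int a=a_{(0)}$. The subalgebra generated by $a$ is $\langle a\rangle$. By skew-symmetry,
\begin{equation}\label{eq:skew}
a_{(0)}b=-(-1)^{|a||b|}\sum_{r\geq0}\frac{(-\partial)^r}{r!}\,b_{(r)}a .
\end{equation}
For a vertex superalgebra $V$, the space $V/\partial V$ is a Lie superalgebra, and it acts on $V$ by the derivations $\int a$.

\subsection{The $bc$-system}
The algebra $\cE(m)$ has odd generators $b_i,c_i$ for $1\leq i\leq m$, with $[b_i{}_\lambda c_j]=\delta_{ij}$. Nested products identify it, as a vector space, with the free supercommutative algebra on the generators and their derivatives. We put $N=\sum_ic_ib_i$. Wick's theorem gives
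\begin{equation}\label{eq:wick}
\begin{split}
(c_ib_j)c_k&=c_ib_jc_k+\delta_{jk}\partial c_i,\\
(c_ib_j)(c_kb_l)&=c_ib_jc_kb_l+\delta_{jk}(\partial c_i)b_l+\delta_{il}(\partial b_j)c_k .
\end{split}
\end{equation}
When $n>m$ is fixed we write $b^{[s]}=b_{n+1-s}$ and $c^{[s]}=c_{n+1-s}$. This defines weights and heights on $\cE(m)$, and identifies $\cE(n-1)$ with $\cE$.

\subsection{Affine vertex algebras}
The matrix units $E_{ab}$ of $\fgl_{n|m}$ have even indices $1,\dots,n$ and odd indices $\bar1,\dots,\bar m$. Let $V^\kappa(\fgl_{n|m})$ be the universal affine vertex superalgebra for the form
\[
(\kappa-n+m)\str(xy)+\str(x)\str(y).
\]
For a direct sum of general linear superalgebras, $V^\kappa$ denotes the tensor product. If $n\neq m$, then $V^\kappa(\fgl_{n|m})$ is the tensor product of the affine algebra of $\fsl_{n|m}$ with the Heisenberg algebra generated by the identity matrix. The complexes and $\cW$-algebras below split in the same way.

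Let $X_{ij}$ be the generators of $V^{-\kappa}(\fgl_m)$, and set
\[
\cF_m=V^{-\kappa}(\fgl_m)\otimes\cE(m),\qquad K_{ij}=X_{ij}+c_ib_j,\qquad\alpha=\kappa-1 .
\]
Then
\[
[K_{ij}{}_\lambda K_{kl}]=\delta_{jk}K_{il}-\delta_{il}K_{kj}+\lambda\big(\delta_{ij}\delta_{kl}-(\alpha+m)\delta_{jk}\delta_{il}\big).
\]
For a column $v=(v_1,\dots,v_m)$ of vectors, define the covariant derivative
\[
(Dv)_i=\alpha\partial v_i+\sum_jK_{ij}v_j .
\]
Call $v$ \emph{primary} if $[K_{ij}{}_\lambda v_k]=\delta_{jk}v_i$. The column $c=(c_1,\dots,c_m)$ is primary, and \eqref{eq:wick} gives
\begin{equation}\label{eq:Dc}
(Dc)_i=\sum_jX_{ij}c_j-\sum_jc_ic_jb_j+(\alpha+m)\partial c_i .
\end{equation}

\begin{lemma}\label{lem:primary}
If $v$ is primary, then so is $Dv$.
\end{lemma}

\begin{proof}
The modes $K_{ij(0)}$ act correctly on $Dv$, and the modes $K_{ij(r)}$ with $r\geq2$ annihilate it. Finally,
\[
K_{ij(1)}(Dv)_k=\alpha\delta_{jk}v_i+\big(m\delta_{jk}v_i-\delta_{ij}v_k\big)+\big(\delta_{ij}v_k-(\alpha+m)\delta_{jk}v_i\big)=0.\qedhere
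\]
\end{proof}

Next we record a realization of Wakimoto type \cite{W}. We label the even index of $\fgl_{1|m}$ by $n$.

\begin{lemma}\label{lem:wak}
Let $\phi$ be a Heisenberg field with $[\phi_\lambda\phi]=\kappa\lambda$. There is a homomorphism $V^\kappa(\fgl_{1|m})\to\langle\phi\rangle\otimes\cF_m$ given by
\[
E_{nn}\mapsto\phi-N,\quad E_{\bar i\bar j}\mapsto K_{ij},\quad E_{n\bar j}\mapsto b_j,\quad E_{\bar in}\mapsto F_i=\big((D+\phi)c\big)_i .
\]
\end{lemma}

\begin{proof}
The relations that do not involve $F_i$ are immediate. The column $F$ is primary by Lemma \ref{lem:primary}. By \eqref{eq:Dc} it commutes with $\phi+\tr X$, the image of the identity matrix, and
\[
[b_j{}_\lambda F_i]=K_{ij}+\delta_{ij}(\phi-N)+(\alpha+m)\delta_{ij}\lambda .
\]
It remains to show that $[F_i{}_\lambda F_j]=0$. By the Jacobi identity and the relations already verified, this bracket commutes with every $b_k$. It therefore involves no $c_k$. Since it has ghost number two, it vanishes.
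\end{proof}

\section{$\cW$-algebras}

Let $\fg=\fgl_{n|m}$ with $n>m\geq0$. Let $\chi\in\fg^*$ take the value $1$ on each $E_{i,i+1}$ and each $E_{\bar j,\overline{j+1}}$, and the value $0$ on all other matrix units. The \emph{charge} is the grading that equals $1$ on $E_{\bar ji}$, equals $-1$ on $E_{i\bar j}$, and vanishes on the even part.

\subsection{Reduction complexes}
A function $\col$ on the set of indices defines a grading of $\fg$ by $\deg E_{ab}=\col(b)-\col(a)$. Let $\fn$ be a subalgebra spanned by matrix units of positive degree, with a homogeneous basis $\{e_\beta\}$. The algebra $\Lambda(\fn)$ has generators $\varphi_a$, linear in $a\in\fn$, and $\varphi^\beta$. They have reversed parity and cohomological degrees $-1$ and $1$, and $[\varphi^\beta{}_\lambda\varphi_{e_\gamma}]=\delta_{\beta\gamma}$. The generator dual to $E_{ab}$ is written $\varphi^{ab}$. For $a\in\fg$ put
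\[
\rho_\fn(a)=(-1)^{|a|}\sum_\beta\varphi_{[a,e_\beta]}\varphi^\beta,\qquad\hat a=a+\rho_\fn(a),
\]
where the bracket is projected to $\fn$ along the other matrix units. Define
\[
q_\fn=\sum_\beta\varphi^\beta\big(e_\beta+\tfrac12\rho_\fn(e_\beta)\big),\qquad\varphi^\chi=\sum_\beta\chi(e_\beta)\varphi^\beta .
\]
The operator $d_{\rm st}=\int q_\fn$ squares to zero, and $d_{\rm st}\varphi_a=\hat a$.

If $\chi$ is a character of $\fn$, then $d=\int(q_\fn-\varphi^\chi)$ is a differential on $C(\fn,V)=V\otimes\Lambda(\fn)$ for any module $V$ over the currents. Its cohomology is $H(\fn,V)$. These are the complexes of \cite{KRW}, after a change of signs. If $\fn=\fa\ltimes\fu$, then
\begin{equation}\label{eq:semidirect}
q_\fn=q_\fu+\sum_{e_\beta\in\fa}\varphi^\beta\big(e_\beta+\rho_\fu(e_\beta)+\tfrac12\rho_\fa(e_\beta)\big).
\end{equation}

We use two good gradings \cite{H}, both with $\col(i)=i$. The \emph{principal grading} has $\col(\bar j)=j$, and is good for a nilpotent $f$ of type $(n|m)$. The \emph{hook grading} has $\col(\bar j)=n$, and is good for a nilpotent $f$ of type $(n|1^m)$. Taking $\fn=\fg_{>0}$ and $V=V^\kappa(\fg)$, we obtain the principal $\cW$-superalgebra $\cW^\kappa(\fg)$ and the hook-type $\cW$-superalgebra $\cV^\kappa(n,m)$, respectively.

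\begin{thm}[{\cite{KRW,KW}, and \cite{N} for (4)}]\label{thm:KW}
For either grading and any $\kappa$, let $C_-\subseteq C(\fg_{>0},V^\kappa(\fg))$ be generated by the $\varphi^\beta$ and by the $\hat a$ with $a\in\fg_{\leq0}$.
\begin{enumerate}
\item These fields freely generate $C_-$. The $\hat a$ are currents of $\fg_{\leq0}$ for the form pulled back from $V^\kappa(\fg_0)$. Moreover $[\varphi^\gamma{}_\lambda\hat a]=(-1)^{|a|}\sum_\beta f^\gamma_{a\beta}\varphi^\beta$, where $f^\gamma_{a\beta}$ is the coefficient of $e_\gamma$ in $[a,e_\beta]$.
\item For a matrix unit $a\in\fg_{\leq0}$,
\[
d_{\rm st}\hat a=\sum_\beta\varphi^\beta\,\widehat{[e_\beta,a]_{\leq0}}+\sum_\beta k_{a\beta}\,\partial\varphi^\beta,
\]
where the scalar $k_{a\beta}$ vanishes unless $a$ and $e_\beta$ belong to opposite roots.
\item The inclusion of $C_-$ is a quasi-isomorphism, and the cohomology is concentrated in degree zero. It is freely generated by one field for each element $a$ of a homogeneous basis of $\fg^f$. This field has weight $1-\deg a$ and the same charge as $a$.
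\item The Miura map, which is the restriction to $H^0(C_-)$ of the projection $C_-^0\to V^\kappa(\fg_0)$, is injective.
\end{enumerate}
\end{thm}

The algebra $\cV^\kappa(n,m)$ contains $\hat E_{\bar i\bar j}$, $\hat E_{n\bar j}$ and $\sum_i\hat E_{ii}$. Its generators of positive charge are $m$ odd fields in the standard representation of $\fgl_m$; see \cite[Section 3]{CL}. In the hook grading they have weight $n$.

For $m=0$ the two gradings agree, and we denote $C_-$ by $\cC_n^\kappa$. The fields $\phi_i=\hat E_{ii}$ satisfy $[\phi_i{}_\lambda\phi_j]=\kappa\delta_{ij}\lambda$. At every level, the Miura image of $\cW^\kappa(\fgl_n)$ is freely generated by the coefficients $W_1,\dots,W_n$ of
\begin{equation}\label{eq:miura}
(\alpha\partial+\phi_1)\cdots(\alpha\partial+\phi_n)=\sum_{s=0}^nW_s(\alpha\partial)^{n-s};
\end{equation}
see \cite{AM}. The part of $W_s$ without derivatives is the elementary symmetric polynomial $e_s(\phi)$.

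Let $\bar\fn\subset\fgl_m$ consist of the strictly upper triangular matrices. Let $KL$ be the category of smooth $\widehat{\fsl}_m$-modules of a fixed level on which $\fsl_m$ acts locally finitely and $t\,\fsl_m[t]$ acts locally nilpotently.

\begin{thm}[\cite{FG,A}]\label{thm:exact}
At every level, $H^i(\bar\fn,V)=0$ for $V\in KL$ and $i\neq0$. In particular, $H^0(\bar\fn,-)$ is exact on $KL$.
\end{thm}

\subsection{Maps of complexes}
The next lemma lets us avoid computing the scalars $k_{a\beta}$.

\begin{lemma}\label{lem:chain}
Use the hook grading. Let $\Psi$ be a homomorphism from $C_-$ to a vertex superalgebra with an odd derivation $d'$, and put $\delta=\Psi d_{\rm st}-d'\Psi$. Suppose that $\delta(\hat a)=0$ for $a\in\fg_0$, and that $\delta(\hat E_{i+1,i})\in\CC\,\partial\Psi(\varphi^{i,i+1})$ for $i<n$. Then $\delta$ vanishes on $C^0_-$.
\end{lemma}

\begin{proof}
The map $\delta$ is a derivation along $\Psi$. Write $\delta(\hat E_{i+1,i})=x\,\partial\Psi(\varphi^{i,i+1})$. Applying $\delta$ to $\hat E_{ii(1)}\hat E_{i+1,i}=0$ gives $x\Psi(\varphi^{i,i+1})=0$, so $\delta(\hat E_{i+1,i})=0$. The claim follows because $\fg_0$ and the $E_{i+1,i}$ generate $\fg_{\leq0}$.
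\end{proof}

As a first application, consider the homomorphism
\[
\mu:\cC_n^\kappa\to\cC_{n-1}^\kappa\otimes\langle\hat E_{nn}\rangle
\]
that kills $\hat E_{nj}$ and $\varphi^{jn}$ for $j<n$ and fixes the other generators. It sends $\varphi^\chi$ to $\varphi^\chi$, so by Lemma \ref{lem:chain} it commutes with $d$ in degree zero. The induced map
\begin{equation}\label{eq:partial}
\cW^\kappa(\fgl_n)\to\cW^\kappa(\fgl_{n-1})\otimes\langle\phi_n\rangle
\end{equation}
is the inclusion of Miura images; compare \cite{G}. By \eqref{eq:miura} and induction on the weight, its target is generated by its image and $\phi_n$.

\section{The structure of $\cV^\kappa(n,m)$}\label{sec:hook}

In this section $m\geq1$, and we use the hook grading and its weights. On the free field side, $X_{ij}$ and $b_j$ then have weight one and $c_j$ has weight zero.

\begin{prop}\label{prop:hook}
For every $\kappa$ there is an embedding $\Psi:\cV^\kappa(n,m)\hookrightarrow\cW^\kappa(\fgl_n)\otimes\cF_m$ with
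\[
\Psi(\hat E_{\bar i\bar j})=K_{ij},\qquad\Psi(\hat E_{n\bar j})=b_j,\qquad\Psi\Big(\sum_i\hat E_{ii}\Big)=W_1-N .
\]
It takes charge to ghost number, and its image contains the entries of the primary column
\begin{equation}\label{eq:G}
G=(D+\phi_1)\cdots(D+\phi_n)c=\sum_{s=0}^nW_s\,D^{n-s}c .
\end{equation}
\end{prop}

\begin{proof}
The equality in \eqref{eq:G} follows from \eqref{eq:miura}, since $D$ and $\alpha\partial$ have the same commutators with the modes of the $\phi_i$. The column is primary by Lemma \ref{lem:primary}.

\smallskip\noindent\emph{Step 1: A homomorphism $\Psi:C_-\to\cC_n^\kappa\otimes\cF_m$.}
The generators of $C_-$ are of three kinds. Those whose indices all lie in $\{1,\dots,n-1\}$ are sent to the generators of $\cC_n^\kappa$ with the same name. The currents of $\fgl_{1|m}\subset\fg_0$ are mapped by Lemma \ref{lem:wak}, with $\phi=\phi_n$. For the remaining generators, where $i<n$, set
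\[
\hat E_{ni}\mapsto\hat E_{ni},\qquad\hat E_{\bar ji}\mapsto\hat E_{ni}c_j,\qquad\varphi^{in}\mapsto\varphi^{in},\qquad\varphi^{i\bar j}\mapsto\varphi^{in}c_j .
\]

We check the brackets of Theorem \ref{thm:KW}(1). The generators of the third kind form copies of the standard $\fgl_{1|m}$-module. Each copy has a basis consisting of $v$ and the $\hat E_{\bar jn(0)}v$, where $v$ is $\hat E_{ni}$ or $\varphi^{in}$. This basis is sent to $v$ and the $c_jv$. In the target we have $[\phi_n{}_\lambda v]=v$ and $[F_k{}_\lambda c_j]=-c_kc_j$. Hence
\[
[F_k{}_\lambda v]=c_kv,\qquad[F_k{}_\lambda c_jv]=-c_kc_jv-c_jc_kv=0,\qquad[b_k{}_\lambda c_jv]=\delta_{jk}v .
\]
The even currents also act correctly, so the images again form a standard module.

Generators of the third kind commute with each other, and so do their images. Generators of the first kind commute with $\fgl_{1|m}$. Their brackets with each other and with the fields $v$ are the same on both sides, and applying $\hat E_{\bar jn(0)}$ gives the remaining brackets. Thus $\Psi$ is a homomorphism.

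\smallskip\noindent\emph{Step 2: The differentials.}
Clearly $\Psi(\varphi^\chi)=\varphi^\chi$. We apply Lemma \ref{lem:chain}, with $d'$ the operator $d_{\rm st}$ of $\cC_n^\kappa$. Both $\Psi d_{\rm st}$ and $d'\Psi$ vanish on $\hat a$ for $a\in\fg_0$. For $i<n-1$, the hypothesis on $\hat E_{i+1,i}$ is immediate from Theorem \ref{thm:KW}(2). For $i=n-1$, write $\varphi=\varphi^{n-1,n}$. Modulo $\CC\partial\varphi$ we have
\[
d_{\rm st}\hat E_{n,n-1}\equiv\varphi(\hat E_{n-1,n-1}-\hat E_{nn})-\sum_j\varphi^{n-1,\bar j}\hat E_{n\bar j},
\]
and the image of the right-hand side is
\[
\varphi(\phi_{n-1}-\phi_n+N)-\sum_j(\varphi c_j)b_j\equiv\varphi(\phi_{n-1}-\phi_n)\equiv d'\hat E_{n,n-1}.
\]
So $\Psi$ commutes with $d$ in degree zero, and maps $\cV^\kappa(n,m)$ to $\cW^\kappa(\fgl_n)\otimes\cF_m$.

\smallskip\noindent\emph{Step 3: Injectivity.}
Let $\pi=\CC[\partial^r\phi_i]$ be the Heisenberg algebra, and regard $\cW^\kappa(\fgl_n)$ as a subalgebra of $\pi$. Then $\Psi$ is the Miura map followed by the map $\iota:V^\kappa(\fg_0)\to\pi\otimes\cF_m$ obtained from Lemma \ref{lem:wak}.

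The \emph{leading term} of a vector in $\pi\otimes\cF_m$ is its component of highest degree in the variables $\partial^r\phi_i$. Order the PBW monomials of $V^\kappa(\fg_0)$ with the modes of the $E_{\bar i\bar j}$ on the left, followed by those of the $E_{n\bar j}$. The leading term of the image of a PBW monomial is a product of negative modes of the $K_{ij}$, applied to a monomial in
\[
\partial^rb_j,\qquad\partial^r(\phi_nc_j),\qquad\partial^r\phi_i .
\]
These variables are algebraically independent in the supercommutative sense, as one sees by inverting $\phi_n$. Taking the terms of highest degree in the $X_{ij}$, we conclude that the leading terms of distinct PBW monomials are linearly independent. Hence $\iota$ is injective, and so is $\Psi$ by Theorem \ref{thm:KW}(4).

\smallskip\noindent\emph{Step 4: The column $G$.}
Let $\cS$ be the subspace of weight $n$ and ghost number one in $\operatorname{im}\iota\cap(\cW^\kappa(\fgl_n)\otimes\cF_m)$. It contains the entries $G_j$, because $G=(D+\phi_1)\cdots(D+\phi_{n-1})F$.

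Let $0\neq x\in\cS$. Every PBW monomial of charge one contains a mode of some $E_{\bar jn}$. By Step 3, the leading term of $x$ therefore vanishes when all the $\partial^r\phi_n$ are set to zero. It also lies in $\CC[\partial^re_s]\otimes\cF_m$. The $\partial^re_s$ with $s<n$ remain algebraically independent after this substitution. So the leading term has coefficients in the ideal generated by the $\partial^re_n$.

Since $x$ has weight $n$ and ghost number one, its leading term is a linear combination of the $e_nc_j$. These are the leading terms of the $G_j$, so the $G_j$ span $\cS$. The $m$ generators of positive charge of $\cV^\kappa(n,m)$ have linearly independent images in $\cS$, and these images must also span it.
\end{proof}

\section{Reduction by stages}\label{sec:stages}

From now on all weights come from the principal grading. Thus $a$ and $\varphi_a$ have weight $1-\deg a$, and $\varphi^\beta$ has weight $\deg e_\beta$. The field $X_{ij}$ has weight $1+i-j$, and $b^{[s]}$ and $c^{[s]}$ have weights $s$ and $1-s$. We write $\Delta$ for the weight operator. The map $\Psi$ preserves these weights.

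Iterated reductions of $\cW$-algebras are studied in \cite{MR,CFLN,GJ}. We prove the case that we need directly, at all levels. As in \cite{AKM}, the method is to exchange Lagrangian subspaces.

For $t\in\frac12\mathbb Z$ with $0\leq t\leq n-1$, put $\col_t(i)=i$ and $\col_t(\bar j)=j+t$. Define
\[
\fn_t=\operatorname{span}\{E_{ab}\mid a\neq n,\ \col_t(a)<\col_t(b)\}.
\]
This is a subalgebra, and $\chi$ is a character of it when $t$ is an integer. The subalgebra $\fn_0$ is the positive part of the principal grading. At the other end, $\fn_{n-1}=\bar\fn\ltimes\fn_h$, where $\fn_h$ is the positive part of the hook grading.

\begin{prop}\label{prop:exchange}
For $t=0,\dots,n-2$, there is an isomorphism of vertex superalgebras $H(\fn_t,V^\kappa(\fg))\cong H(\fn_{t+1},V^\kappa(\fg))$. It preserves weight, charge, and the current of the identity matrix.
\end{prop}

\begin{proof}
Let $\fm=\fn_{t+1/2}$, graded by $\col_{t+1/2}$. Then $\fm_{1/2}=\fa_+\oplus\fa_-$, where $\fa_+$ and $\fa_-$ are the odd abelian subalgebras with bases $E_{j+t,\bar j}$ and $E_{\bar j,j+t+1}$, for $1\leq j\leq\min(m,n-1-t)$. We have
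\[
\fn_t=\fa_-\oplus\fm_{\geq1},\qquad\fn_{t+1}=\fa_+\oplus\fm_{\geq1}.
\]
The pairing $\chi([E_{j+t,\bar j},E_{\bar l,l+t+1}])=\delta_{j,l}+\delta_{j,l+1}$ between $\fa_+$ and $\fa_-$ is nondegenerate.

Let $\cS$ be the algebra of free fermions $\psi_a$, for $a\in\fm_{1/2}$, with $[\psi_a{}_\lambda\psi_b]=-\chi([a,b])$. Give $\psi_a$ the weight and charge of $a$. In $V^\kappa(\fg)\otimes\Lambda(\fm)\otimes\cS$ consider
\[
\tilde q=q_\fm-\varphi^\chi+\sum_{e_\beta\in\fm_{1/2}}\varphi^\beta\psi_{e_\beta}.
\]
We show that $\int\tilde q$ computes $H(\fu,V^\kappa(\fg))$ both for $\fu=\fn_t$ and for $\fu=\fn_{t+1}$.

Write $\fm=\fa\ltimes\fu$, where $\fa$ is one of $\fa_\pm$. Choose a basis $a_i$ of $\fa$ and a basis $a_i'$ of $\fu\cap\fm_{1/2}$ with $\chi([a_i,a'_j])=\delta_{ij}$. Let $\psi_i,\psi_i'$ and $\varphi^i,\varphi'^i$ be the corresponding fields. The currents $\hat a_i=a_i+\rho_\fu(a_i)$ commute with each other, and $q_\fm=q_\fu+\sum_i\varphi^i\hat a_i$ by \eqref{eq:semidirect}. Since $\hat a_i=(\int q_\fm)\varphi_{a_i}$, it follows that $(\int q_\fu)\hat a_i=0$.

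The even derivation $R=\int\sum_i\psi_i'\hat a_i$ is nilpotent on each generator, so $e^R$ is an automorphism. Modulo total derivatives,
\[
R(q_\fu)\equiv0,\qquad R\Big(\sum_i\varphi^i\psi_i\Big)\equiv\sum_i\varphi^i\hat a_i,\qquad R(-\varphi^\chi)\equiv\sum_i\varphi'^i\psi_i' ,
\]
and $R$ annihilates the right-hand sides. Therefore
\[
e^R\Big(q_\fu-\varphi^\chi+\sum_i\varphi^i\psi_i\Big)\equiv\tilde q .
\]
So the complex with differential $\int\tilde q$ is isomorphic to the tensor product of $C(\fu,V^\kappa(\fg))$ with $\Lambda(\fa)\otimes\cS$. The differential of the second factor is $\varphi_{a_i}\mapsto\psi_i$, $\psi_i'\mapsto-\varphi^i$. This is a Koszul complex, with cohomology $\CC$. Finally, $R$ preserves weight and charge and kills the current of the identity matrix.
\end{proof}

The Dynkin grading is $\col_{(n-m)/2}$. The proof thus also identifies our $\cW^\kappa(\fg)$ with the algebra defined by that grading in \cite{KRW}.

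\begin{cor}\label{cor:stages}
We have $\cW^\kappa(\fgl_{n|m})\cong H^0(\bar\fn,\cV^\kappa(n,m))$, and $\Psi$ induces an embedding
\[
\Phi_0:\cW^\kappa(\fgl_{n|m})\hookrightarrow\cW^\kappa(\fgl_n)\otimes H^0(\bar\fn,\cF_m),
\]
where $\bar\fn$ acts on $\cF_m$ by the currents $K_{ij}$.
\end{cor}

\begin{proof}
The currents $\hat E_{\bar i\bar j}$ make $C_h=C(\fn_h,V^\kappa(\fg))$ into a complex in $KL$. By \eqref{eq:semidirect}, $C(\fn_{n-1},V^\kappa(\fg))$ is the total complex of $C(\bar\fn,C_h)$. The quotient $P=C_h/\cV^\kappa(n,m)$ is acyclic by Theorem \ref{thm:KW}(3). We claim that the total complex of $C(\bar\fn,P)$ is acyclic as well.

A cocycle of total degree $i$ lies in $C(\bar\fn,P')$ for a bounded subcomplex
\[
P'=\big(P^{-r}\to\dots\to P^{r-1}\to\ker d|_{P^r}\big),\qquad r>|i| .
\]
The cohomology of $P'$ is concentrated in degree $-r$. By Theorem \ref{thm:exact}, the same holds for $C(\bar\fn,P')$, so the cocycle is exact.

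The isomorphism now follows from Proposition \ref{prop:exchange}. The map $\Phi_0$ is injective by Proposition \ref{prop:hook} and Theorem \ref{thm:exact}.
\end{proof}

\section{The reduction of $\cF_m$}\label{sec:F}

Write $\cC_m=\cC_m^{-\kappa}$. Its generators are the $\hat X_{ij}$ with $i\geq j$ and the $\varphi^{ij}$ with $i<j$, and we call its differential $d_0$. The differential of $C(\bar\fn,\cF_m)$ is
\[
d=d_0+\textstyle\int\omega_m,\qquad\displaystyle\omega_m=\sum_{i<j\leq m}\varphi^{ij}c_ib_j .
\]
It preserves the subalgebra $\cC_m\otimes\cE(m)$.

\subsection{Representatives of cohomology classes}
The negative modes of $\varphi_a$ and $d\varphi_a$, for $a\in\bar\fn$, span an acyclic differential graded Lie superalgebra $\fc$. By the PBW theorem, the action map
\[
U(\fc)\otimes\big(\cC_m\otimes\cE(m)\big)\to C(\bar\fn,\cF_m)
\]
is an isomorphism of complexes. Hence the inclusion of $\cC_m\otimes\cE(m)$ is a quasi-isomorphism, and
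\[
H^0(\bar\fn,\cF_m)=\cA_m:=\ker d\cap\big(\cC_m^0\otimes\cE(m)\big).
\]
Let $p$ be the projection onto $\cC_m\otimes\cE(m)$ along $\fc\,C(\bar\fn,\cF_m)$. It commutes with $d$ and $\partial$, and it sends a cocycle of degree zero to its representative in $\cA_m$.

Every nonconstant monomial of degree zero in $\Lambda(\bar\fn)$ contains some $\varphi_a$. It follows that the restriction of $p$ to $\cF_m$ has the following two properties, which determine it.
\begin{enumerate}
\item[(P1)] It vanishes on the image of $(K_{ij}-\delta_{j,i+1})_{(-q)}$, for $i<j$ and $q\geq1$.
\item[(P2)] If $x$ is a product of negative modes of the $X_{ij}$ with $i\geq j$, applied to a vector of $\cE(m)$, then $p(x)$ is obtained by replacing each $X_{ij}$ with $\hat X_{ij}$.
\end{enumerate}
These rules do not involve the level. So $p$ is compatible with the linear inclusion $\cF_{m-1}\subset\cF_m$ given by PBW monomials, and with $\cC_{m-1}\subset\cC_m$.

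The entries of $D$ belong to the enveloping algebra $\cU$ of $t^{-1}\fgl_m[t^{-1}]\rtimes\CC\partial$, where $E_{ij}t^{-q}$ acts as $K_{ij(-q)}$. Let $\cI\subset\cU$ be the right ideal generated by the operators in (P1), so that $p(\cI\cF_m)=0$.

\begin{lemma}\label{lem:P}
Put $P_l=(D^l)_{1m}\in\cU$. Modulo $\cI$,
\[
P_l\equiv0\quad(l<m-1),\qquad P_{m-1}\equiv1,\qquad P_m\equiv\tr D=m\alpha\partial+\tr K .
\]
Moreover, $P_{m+1}\equiv\frac12\big((\tr D)^2+\tr(D^2)\big)$ modulo $\cI$ and the span of the $E_{jj}t^{-2}$.
\end{lemma}

\begin{proof}
Give $E_{ij}t^{-q}$ weight $q+i-j$, and give $\partial$ weight one. Then $\cI$ is homogeneous and $P_l$ has weight $l+1-m$. The quotient $\cU/\cI$ has a basis of ordered monomials in $\partial$ and the $E_{ij}t^{-q}$ with $i\geq j$.

Setting $E_{ij}t^{-q}=0$ for $q\geq2$ makes $\cU$ commutative. The induced map on $\cU/\cI$ is injective in weights at most one, and in weight two its kernel is spanned by the $E_{jj}t^{-2}$. We may therefore compute with a matrix $D$ whose entries commute and satisfy $D_{i,i+1}=1$ and $D_{ij}=0$ for $j>i+1$. For such a matrix, Cramer's rule gives
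\[
\sum_l(D^l)_{1m}z^{-l-1}=\det(z-D)^{-1}.
\]
Expanding the right-hand side proves the lemma.
\end{proof}

\subsection{Change of rank}
By Lemma \ref{lem:primary}, the first entry $(D^rc)_1$ commutes with every $K_{ij}$ with $i<j$, so it is a cocycle. Define
\[
\Gamma^r_m=p\big((D^rc)_1\big)\in\cA_m,\qquad\Gamma^r_0=0 .
\]
We write $\tr_m\hat X=\sum_{j\leq m}\hat X_{jj}$.

\begin{lemma}\label{lem:rank}
We have $\Gamma^r_m=\Gamma^r_{m-1}$ for $r\leq m-2$, and
\begin{align*}
\Gamma_m^{m-1}&=\Gamma_{m-1}^{m-1}+c_m,\\
\Gamma_m^m&=\Gamma_{m-1}^m+\sum_{j<m}\hat X_{mj}c_j+(\tr_m\hat X)c_m+m\kappa\,\partial c_m .
\end{align*}
\end{lemma}

\begin{proof}
Let $D'$ be the upper left block of $D$ of size $m-1$. Since $\alpha$ does not depend on $m$, this is the covariant derivative in rank $m-1$. Expand $(D^rc)_1$ as a sum over sequences of indices, and group the sequences by the last occurrence of $m$. This gives
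\[
(D^rc)_1=(D'^rc)_1+P_rc_m+\sum_{l<r}P_l\sum_{j<m}K_{mj}(D'^{\,r-1-l}c)_j .
\]
Apply $p$ and Lemma \ref{lem:P}. The cases $r<m$ follow at once. For $r=m$, the difference $\Gamma_m^m-\Gamma_{m-1}^m$ is the image under $p$ of
\[
(m\alpha\partial+\tr K)c_m+\sum_{j<m}K_{mj}c_j .
\]
Expand this by \eqref{eq:wick}. The cubic terms $c_jb_jc_m+c_mb_jc_j$ cancel, and the coefficient of $\partial c_m$ is $m\alpha+1+(m-1)=m\kappa$.
\end{proof}

\subsection{The conformal vector}
In this subsection $\kappa\neq0$ and $m=n-1$. By \cite{KRW}, the complex $C(\bar\fn,\cF_m)$ has a $d_0$-closed conformal vector
\[
-\frac1{2\kappa}\sum_{i,j}X_{ij}X_{ji}+\partial x+T^\Lambda+T^{\rm gh}
\]
with weight operator $\Delta$. Here $x$ is a combination of the $X_{jj}$, and $T^\Lambda\in\Lambda(\bar\fn)$ satisfies $p(T^\Lambda)=0$. This vector is also $d$-closed, because $\omega_m$ is primary of weight one.

Add its image under $p$ to the conformal vector of $\cW^\kappa(\fgl_n)$, which equals $\kappa^{-1}(\frac12W_1W_1-W_2)$ modulo $\CC\partial W_1$. We obtain a conformal vector $\Omega$ of $\cW^\kappa(\fgl_n)\otimes\cA_m$.

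\begin{lemma}\label{lem:T}
Put $Z'=W_1+\tr_m\hat X$. Then
\[
b_{m(0)}\,p(G_1)=-\kappa\,\Omega+\tfrac12Z'Z'+\partial y
\]
for some $y$ in the span of $W_1$, $\tr_m\hat X$ and $N$.
\end{lemma}

\begin{proof}
Both $b_m$ and $G_1$ are cocycles, so the left-hand side equals $p(b_{m(0)}G_1)$. Since $b_{m(0)}K_{ij}=\delta_{im}b_j$, we have
\[
B_r:=b_{m(0)}(D^rc)_1=P_r1+\sum_{l<r}P_l\sum_jb_j(D^{r-1-l}c)_j .
\]
By Lemma \ref{lem:P},
\[
p(B_r)=0\quad(r<m-1),\qquad p(B_{m-1})=1,\qquad p(B_m)=p(\tr K-N)=\tr_m\hat X .
\]

For $r=m+1$ we work modulo $\ker p$ and the span of the $\partial X_{jj}$ and $\partial(c_jb_j)$. Then
\[
B_{m+1}\equiv\tfrac12(\tr K)(\tr K)+\tfrac12\sum K_{ij}K_{ji}+\sum b_j(Dc)_j-(\tr K)N .
\]
Put $\nu=\sum c_ib_ic_jb_j$, $\tau=\sum(\partial c_j)b_j$ and $\theta=\sum X_{ij}c_jb_i$. By \eqref{eq:wick} and \eqref{eq:Dc},
\begin{align*}
\tfrac12(\tr K)(\tr K)&\equiv\tfrac12(\tr X)(\tr X)+(\tr X)N+\tfrac12\nu+\tau,\\
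\tfrac12\textstyle\sum K_{ij}K_{ji}&\equiv\tfrac12\textstyle\sum X_{ij}X_{ji}+\theta-\tfrac12\nu+m\tau,\\
\textstyle\sum b_j(Dc)_j&\equiv-\theta+\nu-(\alpha+m)\tau,\\
-(\tr K)N&\equiv-(\tr X)N-\nu-2\tau .
\end{align*}
The sum is $\frac12(\tr X)(\tr X)+\frac12\sum X_{ij}X_{ji}-\kappa\tau$.

Substituting in \eqref{eq:G} gives the stated formula, with $y$ in the span of $W_1$, the $\hat X_{jj}$ and the $c_jb_j$. All other terms in the formula are cocycles, so $dy=0$. The part of this equation free of $b$ and $c$ forces the coefficients of the $\hat X_{jj}$ to be equal. The remaining part then forces the coefficients of the $c_jb_j$ to be equal.
\end{proof}

\subsection{Decoupling the ghosts}
Let $\kappa$ and $m<n$ be arbitrary again. Let $\cE^\circ(m)\subset\cE(m)$ be generated by all the generators except $c_m$. It is the commutant of $b_m$. Write $\cC_r=\cC_r'\otimes\langle\tr_r\hat X\rangle$, where $\cC_r'$ is the complex for $\fsl_r$.

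For $r=m$, the following lemma is a version of the translation theorem of \cite{ACF}. We also need the case $r=m+1$, in which only the nilpotent subalgebra of $\fsl_r$ acts on $\cE(m)$.

\begin{lemma}\label{lem:gauge}
Let $r\geq m$. There is an element $A\in\cC_r'^{\,0}\otimes\cE^\circ(m)$ of weight one and ghost number zero, with all terms of positive height, such that
\begin{equation}\label{eq:gauge}
e^{\int A}\omega_m-\frac{e^{\int A}-1}{\int A}\,d_0A\equiv0
\end{equation}
modulo total derivatives. Consequently $e^{\int A}(d_0+\int\omega_m)e^{-\int A}=d_0$ on $\cC_r\otimes\cE(m)$.
\end{lemma}

\begin{proof}
Let $\cS$ be the part of $\cC_r'\otimes\cE^\circ(m)$ of ghost number zero and positive height. Let $\mathfrak G$ be the weight one part of $\cS/\partial\cS$. This is a finite-dimensional nilpotent differential graded Lie algebra, with differential $d_0$.

The map $\partial$ is injective on $\cS$, and $H^1(\cS)=H^2(\cS)=0$ by Theorem \ref{thm:KW}(3). Hence $H^1(\mathfrak G)=0$. From $d_0\varphi^{il}=-\sum_j\varphi^{ij}\varphi^{jl}$ we get $d_0\omega_m+\frac12\omega_{m(0)}\omega_m=0$, so $\omega_m$ is a Maurer--Cartan element.

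The component of lowest height of a Maurer--Cartan element is closed, hence exact. It can thus be removed by a gauge transformation. After finitely many such steps $\omega_m$ is gauged to zero, which is \eqref{eq:gauge}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
For $r=m$, the automorphism $e^{\int A}$ maps $\cA_m$ onto $\cW^{-\kappa}(\fgl_m)\otimes\cE(m)$. Compose it with $\Phi_0$.
\end{proof}

\section{Canonical transformations}\label{sec:canonical}

From now on $\kappa\neq0$ and $m=n-1$. We write $\cE^\circ=\cE^\circ(n-1)$.

\subsection{Symbols}
Let $\pi$ be a Heisenberg algebra. The \emph{order} of a monomial in $\pi\otimes\cE$ is its number of derivatives plus its number of antighosts. Every monomial satisfies
\begin{equation}\label{eq:count}
\text{weight}+\text{height}=\text{number of bosons}+\text{order}+\text{ghost number}.
\end{equation}
The \emph{symbol} $\sigma(x)$ of a vector $x$ is its part of order zero. In ghost number one, symbols form a free module with basis $c^{[2]},\dots,c^{[n]}$ over the ring of polynomials in the bosons. We define symbols on $\widetilde\cB$ and on $\cC_r^0\otimes\cE$ by first applying the Miura projection.

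\begin{lemma}\label{lem:symbol}${}$
\begin{enumerate}
\item Let $A\in\pi\otimes\cE$ have weight one and ghost number zero, with all terms of positive height. There is an automorphism $\bar g$ of the above free module such that $\sigma(e^{\int A}x)=\bar g\,\sigma(x)$ for all $x$ of ghost number one. The map $\bar g-1$ raises height.
\item Let $\mathsf H$ be the matrix with diagonal entries $\hat X_{11},\dots,\hat X_{mm}$, with ones immediately above the diagonal, and with zeros elsewhere. Then $\sigma(\Gamma_m^r)=(\mathsf H^rc)_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) It suffices to consider the action of $\int A$, for monomials $A$ and $x$. By \eqref{eq:count}, a term of $A_{(0)}x$ with $e$ bosonic contractions has order $\operatorname{ord}A+\operatorname{ord}x-1+2e$. Since $A$ contains an antighost, this is zero only if $e=0$, $x$ has order zero, and $A=\ell\,c^{[t]}b^{[s]}$ with $\ell$ a polynomial in the bosons and $t>s$. Such an $A$ acts on symbols by the module map $c^{[s]}\mapsto\ell c^{[t]}$.

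(2) Map $\cF_m$ to Zhu's commutative algebra $\cF_m/C_2(\cF_m)$, and then substitute $b_j=0$ and $X=\mathsf H$. The resulting map vanishes on the vectors in (P1), and agrees with $\sigma p$ on those in (P2). So it equals $\sigma p$. It is multiplicative and kills derivatives, so it sends $(D^rc)_1$ to $(\mathsf H^rc)_1$.
\end{proof}

\begin{remark}
By part (1), a BRST current has the expected linear terms even before a canonical transformation is applied. Up to a total derivative, its part free of antighosts is $\sum_s(W_s^M+W_s^L+R_s)c^{[s]}$. Here $R_s$ is a normally ordered polynomial in the generators of weight less than $s$ and their derivatives.
\end{remark}

\subsection{Normalizing the stress tensor}

\begin{prop}\label{prop:vir}
Let $T'\in T^M+\cL\otimes\cE$ be a Virasoro field of central charge zero, weight two and ghost number zero. Suppose that $T'_{(0)}=\partial$ and $T'_{(1)}=\Delta$ on $\cB$, and that $b^{[2]}$ is primary for $T'$. Then some canonical transformation fixes $b^{[2]}$ and sends $T'$ to $\Ttot$.
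\end{prop}

\begin{proof}
\emph{Step 1: The form of the difference.}
Put $t=T'-\Ttot$. It commutes with $b^{[2]}$, so it lies in $\cL\otimes\cE^\circ$. Regard $t$ as a differential polynomial in the $b^{[s]}$ and $c^{[s]}$, with coefficients in $\cL$. By \eqref{eq:skew}, its variational derivatives are $\pm t_{(0)}c^{[s]}$ and $\pm t_{(0)}b^{[s]}$, which vanish. By Euler's formula, the part of $t$ of positive degree in these variables is a total derivative $\partial t'$. The rest of $t$ is a multiple of $T^L$, and this multiple is zero because $t_{(0)}=0$.

Since $t'_{(0)}=-t_{(1)}=0$, the same argument applies to $t'$. Thus
\[
T'=\Ttot+\partial^2u,\qquad u\in\cL\otimes\cE^\circ,
\]
where $u$ has weight zero and ghost number zero, and each of its terms contains an antighost. By \eqref{eq:count}, each term has positive height.

\smallskip\noindent\emph{Step 2: A vanishing statement.}
We choose a subalgebra $\cR\otimes\cS\subset\cB$ that contains $u$.

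If $c^M\notin(-\infty,1)$, take $\cR=\langle T^M\rangle$ and $\cS=\cL\otimes\cE^\circ$. Then $\cR$ is the universal Virasoro vacuum module, and it is simple.

Otherwise $c^L>25$ by \eqref{eq:csum}, and we take $\cR=\cL$ and $\cS=\cE^\circ$. At this central charge, the vacuum module and all Verma modules of positive weight are simple. Since $\cL$ has no vectors of weight one, it is the direct sum of the vacuum module and simple Verma modules.

In both cases $\cR$ is self-dual. Over the negative Virasoro modes, it is the direct sum of a free module and the module induced from the trivial $\CC L_{-1}$-module.

Let $L_k$ be the modes of $\Ttot$, and let $\fv$ be spanned by the $L_k$ with $k\geq1$. We use cochains of finite support, whose graded duals are homology complexes. Shapiro's lemma gives
\[
H^i(\fv,\cR\otimes\cS)\cong H^i(\CC L_1,\cS)\qquad(i>0).
\]
So $H^2=0$ and $H^1\cong\cS/L_1\cS$.

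Let $b_r$, for $r\leq-s$, be a creation mode of $b^{[s]}$. For $x\in\cS$,
\[
(s-r)\,b_rx=L_1b_{r-1}x-b_{r-1}L_1x .
\]
As $L_1$ is locally nilpotent, iterating this identity shows that $b_r\cS\subseteq L_1\cS$. Every monomial of ghost number zero and positive height contains an antighost. Hence $H^1$ also vanishes in ghost number zero and positive height.

\smallskip\noindent\emph{Step 3: Induction on the height.}
Suppose that $T'=\Ttot+\partial^2u$ with $u\in\cR\otimes\cS$. Let $u_h$ be the component of $u$ of lowest height, with $h>0$, and put $t_h=\partial^2u_h$. The Virasoro relation for $T'$ gives
\begin{equation}\label{eq:cocycle}
[\Ttot{}_\lambda t_h]+[t_h{}_\lambda\Ttot]=(\partial+2\lambda)t_h .
\end{equation}

Let $\xi$ be an odd differential indeterminate of weight $-1$. The cochain complex of the Lie algebra spanned by the $L_k$ with $k\geq-1$ is $\bigwedge[\xi,\xi',\xi'',\dots]\otimes\cR\otimes\cS$. Its differential $\delta$ commutes with $\partial$, and is determined by
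\[
\delta\xi=\xi\xi',\qquad\delta x=\sum_{k\geq-1}\frac{\xi^{(k+1)}}{(k+1)!}L_kx\quad(x\in\cR\otimes\cS).
\]
The quotient by total derivatives is the reduced complex of the Virasoro conformal algebra \cite{BKV}. Equation \eqref{eq:cocycle} says that $\xi t_h\equiv\xi''u_h$ is closed in this quotient.

We work in height $h$ and ghost number zero, where $\partial$ is injective. The subspace $\cK$ of cochains free of $\xi$ and $\xi'$ is the cochain complex of $\fv$. Call its differential $\delta_+$. On vectors of weight $w$ in $\cK$ we have
\[
\delta=\xi\partial+w\xi'+\delta_+ .
\]
It follows that $\delta_+\partial=\partial\delta_+$ in weight zero, and that $\delta x=\partial(\xi x)+\delta_+x$ in weight one.

Therefore $\delta_+(\xi''u_h)=\partial\theta$ for some $\theta$ of weight zero. Comparing the coefficients of $\xi$, and then those of $\xi'$, shows that $\theta\in\cK$. Moreover $\partial\delta_+\theta=0$, so $\theta$ is closed. By Step 2 we have $\theta=\delta_+\theta'$, and then
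\[
\xi''u_h-\partial\theta'=\delta_+A
\]
for some $A\in\cR\otimes\cS$ of weight one.

By \eqref{eq:skew}, $\delta_+A\equiv-\xi\,A_{(0)}\Ttot$ modulo total derivatives. A cochain $\xi x$ with $x\in\cR\otimes\cS$ is a total derivative only if $x=0$. Hence $A_{(0)}\Ttot=-\partial^2u_h$.

The canonical transformation $e^{\int A}$ fixes $b^{[2]}$. It sends $T'$ to $\Ttot+\partial^2u'$, where all terms of $u'\in\cR\otimes\cS$ have height greater than $h$. Weight spaces are finite-dimensional, so the process terminates.
\end{proof}

\section{Proof of Main Theorem}\label{sec:proof}

\noindent\emph{Step 1: The superconformal generators.}
The map $\Phi_0$ sends the current of the identity matrix to $Z'=W_1+\tr_{n-1}\hat X$. The commutant of this current in $\cW^\kappa(\fgl_{n|n-1})$ is $\cW:=\cW^\kappa(\fsl_{n|n-1})$.

By Theorem \ref{thm:KW}(3), the generators of $\cW$ of charge $1$ have weights $1,\dots,n-1$, and those of charge $-1$ have weights $2,\dots,n$. There is one generator of charge zero and weight one. So the subspaces of $\cW$ with (weight, charge) equal to $(1,1)$, $(2,-1)$ and $(1,0)$ are spanned by $G^+$, $G^-$ and $J$. The first two are also the corresponding subspaces of $\cW^\kappa(\fgl_{n|n-1})$.

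By Proposition \ref{prop:hook}, the image of $\Phi_0$ contains $p(G_1)$, $b^{[2]}$ and
\[
(n-1)(W_1-N)+n(\tr_{n-1}\hat X+N)=N+n\zeta,\qquad\zeta=\tfrac{n-1}nW_1+\tr_{n-1}\hat X .
\]
The last field commutes with $Z'$ and its zero mode is the ghost number, so it equals $\Phi_0(J)$. We may normalize $G^\pm$ so that
\begin{equation}\label{eq:Gplus}
\Phi_0(G^-)=b^{[2]},\qquad\Phi_0(G^+)=-\frac1\kappa\,p(G_1)=-\frac1\kappa\sum_{s=0}^nW_s\Gamma_{n-1}^{n-s}.
\end{equation}
Indeed, by Lemma \ref{lem:T} this choice makes the zero mode of $G^+_{(0)}G^-$ equal to $\partial$, as \eqref{eq:N2} requires.

The same lemma shows that $\Phi_0(T)_{(0)}=\partial$ and $\Phi_0(T)_{(1)}=\Delta+aN_{(0)}$, for some scalar $a$, on the whole commutant of $Z'$ in $\cW^\kappa(\fgl_n)\otimes\cA_{n-1}$. Since $T_{(1)}G^+=G^+$, we have $a=0$.

\smallskip\noindent\emph{Step 2: Removing the traces.}
Put $\eta_j=\hat X_{jj}-\frac1n\tr_n\hat X$ and $\widetilde\cC=\cC'_{n-1}\otimes\langle\eta\rangle$. We have
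\begin{gather*}
\cW^\kappa(\fgl_n)=\cM\otimes\langle W_1\rangle,\qquad\cC_n=\cC_n'\otimes\langle\tr_n\hat X\rangle,\\
\cC_{n-1}\otimes\langle\hat X_{nn}\rangle=\widetilde\cC\otimes\langle\tr_n\hat X\rangle .
\end{gather*}
By the discussion of \eqref{eq:partial}, $H^0(\widetilde\cC)=\widetilde\cL$, and $\mu:\cC_n'\to\widetilde\cC$ induces the inclusion $\cL\subset\widetilde\cL$.

Let $\epsilon$ be the linear map that projects the factors $\langle W_1\rangle$ and $\langle\tr_n\hat X\rangle$ onto their vacuum vectors. It commutes with $\partial$, with $\mu$, and with the differentials. The elements $\epsilon W_2,\dots,\epsilon W_n$ are the Miura generators of $\cM$, and $\epsilon W_2=-\kappa T^M$.

The commutant of $Z'$ in $\cW^\kappa(\fgl_n)\otimes\cC_{n-1}\otimes\cE$ is $\cM\otimes\cC_{n-1}'\otimes\langle\zeta\rangle\otimes\cE$. Now
\[
\zeta=-\eta+\tfrac{n-1}nZ,\qquad Z=W_1+\tr_n\hat X,\qquad[Z_\lambda Z]=0 .
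\]
Hence $\epsilon$ restricts to a vertex algebra isomorphism from this commutant onto $\cM\otimes\widetilde\cC\otimes\cE$, with $\zeta\mapsto-\eta$.

Take $A$ from Lemma \ref{lem:gauge} with $r=n$ and $m=n-1$. Applying $\mu$ to \eqref{eq:gauge} shows that $e^{\int\mu A}$ conjugates $d_0+\int\omega_{n-1}$ to $d_0$ on $\widetilde\cC\otimes\cE$. So $e^{\int\mu A}\epsilon$ maps the commutant of $Z'$ in $\cW^\kappa(\fgl_n)\otimes\cA_{n-1}$ isomorphically onto $\widetilde\cB$. We obtain an embedding
\[
\Phi_1=e^{\int\mu A}\,\epsilon\,\Phi_0:\cW\hookrightarrow\widetilde\cB .
\]
It satisfies $\Phi_1(G^-)=b^{[2]}$. By Step 1, $\Phi_1(T)_{(0)}=\partial$ and $\Phi_1(T)_{(1)}=\Delta$ on $\widetilde\cB$.

\smallskip\noindent\emph{Step 3: The Liouville $\cW_n$-algebra.}
Consider the following elements of $\cA_n$:
\[
\gamma_0=\epsilon\big(\Gamma_n^n-n\kappa\,\partial\Gamma_n^{n-1}\big),\qquad\gamma_s=\epsilon\Gamma_n^{n-s}\quad(2\leq s\leq n).
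\]
By Lemma \ref{lem:rank},
\begin{equation}\label{eq:gamma}
\gamma_0=\epsilon\Gamma_{n-1}^n+\sum_{j<n}\hat X_{nj}c_j-n\kappa\,\partial\epsilon\Gamma_{n-1}^{n-1},\qquad\gamma_s=\epsilon\Gamma_{n-1}^{n-s}.
\end{equation}
These elements involve neither $b_n$ nor $c_n$, and they are killed by $d_0+\int\omega_n$. Taking the part of this equation that is free of $b_n$, we see that they are killed by $d_0+\int\omega_{n-1}$. By Lemma \ref{lem:gauge},
\[
Y_s:=e^{\int A}\gamma_s\in\cL\otimes\cE\qquad(s=0,2,\dots,n).
\]
Define
\[
j_1=-\frac1\kappa\Big(Y_0+\sum_{s=2}^n(\epsilon W_s)Y_s\Big)\in\cB .
\]
The map $\mu$ kills the $\hat X_{nj}$ with $j<n$. So \eqref{eq:Gplus} and \eqref{eq:gamma} give
\[
\Phi_1(G^+)=j_1-n\,\partial\big(e^{\int\mu A}\epsilon\Gamma_{n-1}^{n-1}\big),
\]
where the element in parentheses lies in $\widetilde\cB$. By \eqref{eq:N2}, $(\int j_1)^2=0$ and $(\int j_1)b^{[2]}=\Phi_1(T)$.

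\smallskip\noindent\emph{Step 4: The form of the current.}
Let $\mathsf H$ be as in Lemma \ref{lem:symbol}(2), now with diagonal entries $\eta_1,\dots,\eta_{n-1}$. Then $\sigma(\gamma_s)=(\mathsf H^{n-s}c)_1$ for $s=0,2,\dots,n$. By the Cayley--Hamilton theorem, $\prod_{j=1}^n(\mathsf H-\eta_j)=0$. Since $e_1(\eta_1,\dots,\eta_n)=0$, Lemma \ref{lem:symbol}(1) gives
\begin{equation}\label{eq:CH}
\sigma(Y_0)=-\sum_{s=2}^n(-1)^se_s(\eta_1,\dots,\eta_n)\,\sigma(Y_s).
\end{equation}
This identity persists under canonical transformations.

For $s\geq2$, the element $Y_s$ has weight $1-s$ and ghost number one. By \eqref{eq:count} and the formula for its symbol, it equals $c^{[s]}$ plus terms of greater height.

Suppose, for some $h\geq1$ and all $s\geq2$, that the antighost-free terms of $Y_s-c^{[s]}$ have height at least $s+h$. Let $y_s$ be the sum of those of height $s+h$. The element $A'=-\sum_sb^{[s]}y_s\in\cL\otimes\cE$ has weight one, ghost number zero and height $h$, and $A'_{(0)}c^{[s]}=y_s$. Applying $e^{-\int A'}$ therefore replaces $h$ by $h+1$.

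After finitely many steps we obtain a canonical transformation $g'$ that fixes $\cM$ pointwise and preserves $\cL\otimes\cE$, such that $g'Y_s$ has antighost-free part $c^{[s]}$ for all $s\geq2$. Up to a total derivative, the antighost-free part of $g'Y_0$ is $-\sum_sU_sc^{[s]}$, with $U_s\in\cL$ of weight $s$. By \eqref{eq:CH},
\[
\sigma(U_s)=(-1)^se_s(\eta_1,\dots,\eta_n).
\]
So $(-1)^sU_s$ differs from the Miura generator of weight $s$ by a polynomial in the lower generators and their derivatives. Hence the $U_s$ freely generate $\cL$, and $U_2=\kappa T^L$. We conclude that $j_1$ satisfies Definition \ref{def:brst}(2), with
\[
W_s^M=-\kappa^{-1}\epsilon W_s,\qquad W_s^L=\kappa^{-1}U_s .
\]

\smallskip\noindent\emph{Step 5: Conclusion.}
Lemma \ref{lem:rank} with $m=n-1$ gives $[b^{[2]}{}_\lambda\gamma_s]=\delta_{s,2}$ for $s\geq2$. The same holds for $Y_s$, because $e^{\int A}$ fixes $b^{[2]}$. Therefore
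\[
\Phi_1(T)=(\textstyle\int j_1)b^{[2]}\in T^M+\cL\otimes\cE .
\]
Proposition \ref{prop:vir} now provides a canonical transformation $g$ with $gb^{[2]}=b^{[2]}$ and $g\Phi_1(T)=\Ttot$. Put $\Phi=g\Phi_1$ and $j=gj_1$. Then $j$ is a BRST current, and the formulas for $\Phi(G^\pm)$ and $\Phi(T)$ hold.

Finally, $\epsilon\Phi_0(J)=N-n\eta$, and the zero mode of this field kills every element of ghost number zero in $\cM\otimes\widetilde\cC\otimes\cE$. By \eqref{eq:skew}, both $e^{\int\mu A}$ and $g$ change it by a total derivative. So $\Phi(J)=N-n\eta+\partial w$. Since $\partial w$ is $d_0$-closed, so is $w$, and hence $w\in\widetilde\cB$. This proves Theorem \ref{thm:main}. \qed

\begin{example}\label{ex:n=2}
For $n=2$ we have $\omega_1=0$, and all the transformations above are trivial. Write $b=b^{[2]}$ and $c=c^{[2]}$. Expanding $D^2c$ in \eqref{eq:Gplus} gives
\[
\Phi(G^+)=(T^M+T^L)c+bc\,\partial c+2\partial(\eta c)+\big(\tfrac12-\kappa\big)\partial^2c,\qquad\Phi(J)=cb-2\eta .
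\]
These are the improved BRST and ghost currents of the bosonic string.
\end{example}

\begin{thebibliography}{BLNW2}

\bibitem[A]{A} T. Arakawa, \emph{Associated varieties of modules over Kac--Moody algebras and $C_2$-cofiniteness of $W$-algebras}, Int. Math. Res. Not. (2015), 11605--11666.

\bibitem[ACF]{ACF} T. Arakawa, T. Creutzig and B. Feigin, \emph{Urod algebras and translation of $W$-algebras}, Forum Math. Sigma 10 (2022), arXiv:2010.02427.

\bibitem[AKM]{AKM} T. Arakawa, T. Kuwabara and F. Malikov, \emph{Localization of affine $W$-algebras}, Comm. Math. Phys. 335 (2015).

\bibitem[AM]{AM} T. Arakawa and A. Molev, \emph{Explicit generators in rectangular affine $\cW$-algebras of type $A$}, Lett. Math. Phys. 107 (2017).

\bibitem[BKV]{BKV} B. Bakalov, V. Kac and A. Voronov, \emph{Cohomology of conformal algebras}, Comm. Math. Phys. 200 (1999).

\bibitem[BBPR]{BBPR} E. Bergshoeff, H. J. Boonstra, S. Panda and M. de Roo, \emph{A BRST analysis of $W$-symmetries}, Nucl. Phys. B 411 (1994), hep-th/9307046.

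\bibitem[BSS]{BSS} E. Bergshoeff, A. Sevrin and X. Shen, \emph{A derivation of the BRST operator for non-critical $W$-strings}, Phys. Lett. B 296 (1992), hep-th/9209037.

\bibitem[BLNW1]{BLNW1} M. Bershadsky, W. Lerche, D. Nemeschansky and N. P. Warner, \emph{A BRST operator for non-critical $W$-strings}, Phys. Lett. B 292 (1992), hep-th/9207067.

\bibitem[BLNW2]{BLNW2} M. Bershadsky, W. Lerche, D. Nemeschansky and N. P. Warner, \emph{Extended $N=2$ superconformal structure of gravity and $W$-gravity coupled to matter}, Nucl. Phys. B 401 (1993), hep-th/9211040.

\bibitem[BLLS]{BLLS} A. Boresch, K. Landsteiner, W. Lerche and A. Sevrin, \emph{Superstrings from Hamiltonian reduction}, Nucl. Phys. B 436 (1995).

\bibitem[CFLN]{CFLN} T. Creutzig, J. Fasquel, A. R. Linshaw and S. Nakatsuka, \emph{On the structure of $W$-algebras in type $A$}, arXiv:2403.08212.

\bibitem[CKLSS]{CKLSS} T. Creutzig, V. Kovalchuk, A. R. Linshaw, A. Song and U. R. Suh, \emph{Universal $2$-parameter $\mathcal N=2$ supersymmetric $\cW_\infty$-algebra}, arXiv:2604.20750.

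\bibitem[CL]{CL} T. Creutzig and A. R. Linshaw, \emph{Trialities of $\cW$-algebras}, Camb. J. Math. 10 (2022).

\bibitem[FS]{FS} B. Feigin and A. Semikhatov, \emph{$W_n^{(2)}$ algebras}, Nucl. Phys. B 698 (2004), 409--449.

\bibitem[FG]{FG} E. Frenkel and D. Gaitsgory, \emph{Weyl modules and opers without monodromy}, in Arithmetic and geometry around quantization, Progr. Math. 279, Birkh\"auser, 2010.

\bibitem[GS]{GS} B. Gato-Rivera and A. Semikhatov, \emph{$d\leq1\cup d\geq25$ and $W$ constraints from BRST invariance in the $c\neq3$ topological algebra}, Phys. Lett. B 293 (1992).

\bibitem[G]{G} N. Genra, \emph{Screening operators and parabolic inductions for affine $W$-algebras}, Adv. Math. 369 (2020), arXiv:1806.04417.

\bibitem[GJ]{GJ} N. Genra and T. Juillard, \emph{Reduction by stages for affine $W$-algebras}, preprint, 2025.

\bibitem[H]{H} C. Hoyt, \emph{Good gradings of basic Lie superalgebras}, Israel J. Math. 192 (2012).

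\bibitem[I]{I} K. Ito, \emph{Quantum Hamiltonian reduction and $N=2$ coset models}, Phys. Lett. B 259 (1991).

\bibitem[KRW]{KRW} V. Kac, S.-S. Roan and M. Wakimoto, \emph{Quantum reduction for affine superalgebras}, Comm. Math. Phys. 241 (2003), 307--342.

\bibitem[KW]{KW} V. Kac and M. Wakimoto, \emph{Quantum reduction and representation theory of superconformal algebras}, Adv. Math. 185 (2004), 400--458; corrigendum, Adv. Math. 193 (2005).

\bibitem[MR]{MR} J. O. Madsen and E. Ragoucy, \emph{Secondary quantum Hamiltonian reductions}, Comm. Math. Phys. 185 (1997).

\bibitem[N]{N} S. Nakatsuka, \emph{On Miura maps for $\cW$-superalgebras}, arXiv:2005.10472.

\bibitem[RSS]{RSS} E. Ragoucy, A. Sevrin and P. Sorba, \emph{Strings from $N=2$ gauged Wess--Zumino--Witten models}, Comm. Math. Phys. 181 (1996).

\bibitem[TM]{TM} J. Thierry-Mieg, \emph{BRS-analysis of Zamolodchikov's spin $2$ and $3$ current algebra}, Phys. Lett. B 197 (1987).

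\bibitem[W]{W} M. Wakimoto, \emph{Fock representations of the affine Lie algebra $A_1^{(1)}$}, Comm. Math. Phys. 104 (1986).

\end{thebibliography}

\end{document}
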